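\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Hersch-Payne-Schiffer inequality]{A short proof of the higher dimensional Hersch-Payne-Schiffer inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yang and Yu's inequality for products of Steklov eigenvalues. Their construction of a conjugate harmonic form by repeated Hodge decomposition is replaced by one linear equation on the boundary.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M^n,g)$ is a compact, connected, oriented Riemannian manifold of dimension $n\geq 2$ with nonempty smooth boundary, and $\nu$ is its outward unit normal. If $\hat u$ denotes the harmonic function with boundary values $u$, then $u\mapsto \p\hat u/\p\nu$ is the Dirichlet-to-Neumann map. Its eigenvalues
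$$0=\sigma_1^{(0)}<\sigma_2^{(0)}\leq\sigma_3^{(0)}\leq\cdots$$
are the Steklov eigenvalues of $M$. We number every spectrum from $1$, with multiplicity and with the zero eigenvalues included.

For a smooth bounded simply connected plane domain of perimeter $\ell$, Hersch, Payne and Schiffer \cite{HPS} used pairs of conjugate harmonic functions to show that
\begin{equation}\label{eqn-HPS}
\sigma_{p+1}^{(0)}\sigma_{q+1}^{(0)}\,\ell^2\leq 4\pi^2\left\lfloor\frac{p+q}{2}\right\rfloor^2,\qquad p,q\geq1.
\end{equation}
Bounds of this type for oriented surfaces of any topology are due to Girouard and Polterovich \cite{GP} and to Karpukhin \cite{K1}.

In dimension $n$, the conjugate of a harmonic function is an $(n-2)$-form. The relevant operators are then the Dirichlet-to-Neumann maps $L^{(r)}$ on $r$-forms studied by Raulot and Savo \cite{RS}, which are defined in Section 2. Write $\sigma_k^{(r)}$ for the $k$-th eigenvalue of $L^{(r)}$. The purpose of this note is to simplify the proof of the following result.

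\begin{thm}[Yang-Yu \cite{YY1}]\label{thm-main}
Denote by $b_r$ the Betti numbers of $M$ and by $\lambda_k(\p M)$ the eigenvalues of the Laplacian on functions of $\p M$. For all integers $p,q\geq 1$,
\begin{equation}\label{eqn-main}
\sigma_p^{(0)}\,\sigma_{b_{n-2}+q}^{(n-2)}\leq\lambda_{p+q+b_{n-1}-1}(\p M).
\end{equation}
\end{thm}

For a simply connected plane domain, \eqref{eqn-main} with $p+1$ in place of $p$ is \eqref{eqn-HPS}.

Most of the proof in \cite{YY1} is the construction of the conjugate form. The Hodge-Morrey-Friedrichs decomposition is applied in degree $n-1$ to find a primitive of $*d\hat u$, and again in degree $n-2$ to make the primitive coclosed and tangential. The primitive is then corrected by a harmonic field and shown to be the tangential harmonic extension of its boundary value. Shi and Yu \cite{SY1,SY2} use the same construction for their trace inequalities, which contain \eqref{eqn-main}. Karpukhin \cite{K2} deduces \eqref{eqn-main} from a comparison theorem and a more general inequality for another operator, whose theory also rests on that decomposition. See \cite[Section 7.2]{CGGS} for a survey.

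We work from the boundary inwards. The normal component of the conjugacy relation $d\hat\alpha=*d\hat u$ is the equation
$$L^{(n-2)}\alpha=i_\nu{*d\hat u},$$
which is solvable for every $u$. The point is that the error $*d\hat u-d\hat\alpha$ is then, directly from the definitions, the extension of an element of $\ker L^{(n-1)}$. Hence $b_{n-1}$ linear conditions on $u$ make it vanish. No form has to be decomposed, no primitive has to be found or corrected, and the condition $\delta\hat\alpha=0$ is never needed. Besides Green's formula we use only the basic properties of $L^{(r)}$ in Theorem \ref{thm-RS}, all of which are also used in \cite{YY1}.

Testing with a conjugate pair chosen by a dimension count is the strategy of \cite{HPS,YY1}, and we keep it. The second inequality in \eqref{eqn-Rayleigh} below was used in this setting in \cite[Lemma 2.1]{YY2} and \cite[Lemma 2.1]{SY2}. The idea of describing conjugate forms by an inverse Dirichlet-to-Neumann map comes from inverse problems. Belishev and Sharafutdinov \cite{BS} showed, for their map $\Lambda$, that an operator $\Lambda\pm d\Lambda^{-1}d$ detects the existence of a conjugate and has a Betti number as its rank. Sharafutdinov and Shonkwiler \cite[Section 3]{SS} found the kernel and range of $L^{(r)}$, up to a Hodge star, and used the Friedrichs decomposition to express $d\Lambda^{-1}$ through its inverse. What we add is the direct identification of the error term, which makes the decomposition unnecessary for Theorem \ref{thm-main}.

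\section{Preliminaries}
This section fixes notation and states the standard facts that we use. We write $A^r$ for smooth $r$-forms, $i:\p M\to M$ for the inclusion and $i_\nu$ for contraction with $\nu$. The $L^2$ inner product and norm are denoted by $(\cdot,\cdot)_M$ and $\|\cdot\|_M$ on $M$, and carry no subscript on $\p M$. The Hodge Laplacian $\Delta=d\delta+\delta d$ commutes with $d$, and Green's formula reads
\begin{equation}\label{eqn-Green}
(d\eta,\xi)_M=(\eta,\delta\xi)_M+(i^*\eta,i_\nu\xi),\qquad \eta\in A^r(M),\ \xi\in A^{r+1}(M).
\end{equation}
The Hodge star is a pointwise isometry, and $i_\nu{*\theta}=\pm *(\nu^\flat\wedge\theta)$. So, along $\p M$,
\begin{equation}\label{eqn-star}
|i_\nu{*\theta}|=|i^*\theta|,\qquad\theta\in A^1(M).
\end{equation}

Let $0\leq r\leq n-1$. Each $\alpha\in A^r(\p M)$ has exactly one extension $\hat\alpha\in A^r(M)$ with
\begin{equation}\label{eqn-ext}
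\Delta\hat\alpha=0,\qquad i_\nu\hat\alpha=0,\qquad i^*\hat\alpha=\alpha,
\end{equation}
called its tangential harmonic extension \cite[Theorem 3.4.10]{S}. By definition,
$$L^{(r)}\alpha=i_\nu d\hat\alpha.$$
Taking $(\eta,\xi)=(\hat\alpha,d\hat\alpha)$ and $(\eta,\xi)=(\delta\hat\alpha,\hat\alpha)$ in \eqref{eqn-Green} gives
\begin{equation}\label{eqn-energy}
(L^{(r)}\alpha,\alpha)=\|d\hat\alpha\|_M^2+\|\delta\hat\alpha\|_M^2.
\end{equation}

\begin{thm}[{\cite[Theorem 11]{RS}}]\label{thm-RS}
For $0\leq r\leq n-1$:
\begin{enumerate}
\item $L^{(r)}$ is an elliptic pseudo-differential operator of order one, self-adjoint and nonnegative;
\item $\dim\ker L^{(r)}=b_r$.
\end{enumerate}
\end{thm}

By (1), there is an $L^2$-orthonormal basis of smooth eigenforms $e_k^{(r)}$ with eigenvalues $0\leq\sigma_1^{(r)}\leq\sigma_2^{(r)}\leq\cdots\to\infty$. Expansion in this basis has two consequences.

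The first is the Fredholm alternative: a smooth form $f\perp\ker L^{(r)}$ equals $L^{(r)}\alpha$ for a unique smooth $\alpha\perp\ker L^{(r)}$. Indeed, one divides the coefficients of $f$ by the corresponding positive eigenvalues, and the result is smooth by ellipticity.

The second is that, if $\alpha\in A^r(\p M)$ is orthogonal to $e_j^{(r)}$ for all $j<k$, then
\begin{equation}\label{eqn-Rayleigh}
\sigma_k^{(r)}\|\alpha\|^2\leq(L^{(r)}\alpha,\alpha)\qquad\mbox{and}\qquad
\sigma_k^{(r)}(L^{(r)}\alpha,\alpha)\leq\|L^{(r)}\alpha\|^2.
\end{equation}
Both hold term by term, because $0\leq\sigma_k^{(r)}\leq\sigma_j^{(r)}$ for $j\geq k$.

\section{Proof of Theorem \ref{thm-main}}
\begin{proof}
Write $L=L^{(n-2)}$. For $u\in C^\infty(\p M)$, put $\omega=*d\hat u$. Since $\hat u$ is harmonic, $d\omega=0$ and $\delta\omega=0$. If $\beta\in\ker L$, then $d\hat\beta=0$ by \eqref{eqn-energy}, so \eqref{eqn-Green} gives $(\beta,i_\nu\omega)=(d\hat\beta,\omega)_M=0$. By the Fredholm alternative, there is a unique $\alpha\in A^{n-2}(\p M)$ with
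\begin{equation}\label{eqn-alpha}
L\alpha=i_\nu\omega,\qquad\alpha\perp\ker L.
\end{equation}
The $(n-1)$-form $\gamma=\omega-d\hat\alpha$ satisfies
$$\Delta\gamma=\Delta\omega-d\Delta\hat\alpha=0,\qquad i_\nu\gamma=i_\nu\omega-L\alpha=0,\qquad d\gamma=0.$$
The first two equations say that $\gamma$ is the tangential harmonic extension of $i^*\gamma$, and the third then gives $L^{(n-1)}i^*\gamma=0$. Thus $\gamma$ lies in the space $\{\hat\beta\ |\ \beta\in\ker L^{(n-1)}\}$, which has dimension $b_{n-1}$.

Let $m=p+q+b_{n-1}-1$. Since $\alpha$ and $\gamma$ depend linearly on $u$, the conditions
\begin{equation}\label{eqn-conditions}
\gamma=0,\qquad u\perp e_j^{(0)}\ \ (1\leq j<p),\qquad \alpha\perp e^{(n-2)}_{b_{n-2}+j}\ \ (1\leq j<q)
\end{equation}
amount to $b_{n-1}+(p-1)+(q-1)=m-1$ homogeneous linear equations for $u$. Choose a solution $u\neq0$ in the span of the first $m$ Laplace eigenfunctions of $\p M$. Then $d\hat\alpha=*d\hat u$, so \eqref{eqn-Rayleigh} and \eqref{eqn-energy} give
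$$\sigma_p^{(0)}\|u\|^2\leq\|d\hat u\|_M^2=\|d\hat\alpha\|_M^2\leq(L\alpha,\alpha).$$
By \eqref{eqn-alpha} and \eqref{eqn-conditions}, $\alpha$ is orthogonal to the first $b_{n-2}+q-1$ eigenforms of $L$. So \eqref{eqn-Rayleigh} and \eqref{eqn-star} give
$$\sigma_{b_{n-2}+q}^{(n-2)}(L\alpha,\alpha)\leq\|L\alpha\|^2=\|i_\nu{*d\hat u}\|^2=\|du\|^2\leq\lambda_m(\p M)\|u\|^2.$$
Combining the last two displays and dividing by $\|u\|^2$ proves \eqref{eqn-main}.
\end{proof}

\begin{rem}
Part (2) of Theorem \ref{thm-RS} is a form of the Hodge theorem. It serves only to identify the dimensions of two kernels with the Betti numbers in the statement. If $b_r$ is read as $\dim\ker L^{(r)}$ throughout, the proof uses part (1) alone and involves no cohomology. Connectedness plays no role either: it is enough that each component of $M$ has nonempty boundary, so that the extension \eqref{eqn-ext} is unique.
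\end{rem}

\end{document}
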